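\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{index}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\e{\varepsilon}

\newtheorem{lemme}{Lemma}

\begin{document}

\title[A closing lemma with at most one exception]{A closing lemma for minimal hypersurfaces with at most one exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\leq g'$ be two different Riemannian metrics on a closed manifold of dimension at least three. We prove that at least one of them has a closed embedded minimal hypersurface that meets the support of $g'-g$, and we bound its area and index. Neither metric is assumed to be generic. Hence, when a metric is increased in a ball, every value of the parameter except at most one gives a minimal hypersurface through that ball. We prove the same closing lemma for Reeb flows in dimension three.
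\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemannian manifold $M^{n+1}$, $3\leq (n+1)\leq 7$, contains infinitely many closed embedded minimal hypersurfaces. This answers a question of Yau and is due to Song \cite{song}, following work of Marques and Neves \cite{mn-infinitely}. Where these hypersurfaces lie is understood for generic metrics:

\medskip

{\bf Theorem} (Irie, Marques, Neves \cite{imn}; Marques, Neves, Song \cite{mns}): \textit{For a $C^\infty$-generic metric on $M^{n+1}$, $3\leq (n+1)\leq 7$, the closed embedded minimal hypersurfaces have dense union, and some sequence of them is equidistributed.}

\medskip

Marques, Neves and Song asked whether genericity can be removed. It enters through a closing lemma. Given a metric $g$ and a nonzero tensor $h\geq 0$, one shows that for \emph{some} small $t$ the metric $g+th$ has a minimal hypersurface that meets $\spt h$. The proof follows a min-max value as $t$ varies, and it gives no information about values of $t$ chosen in advance.

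In this paper we prove that any two values of $t$ are enough. Manifolds are connected and metrics are smooth. Minimal hypersurfaces are closed and embedded. They are smooth if $(n+1)\leq 7$, and otherwise they may have a closed singular set of Hausdorff dimension at most $n-7$.

\medskip

{\bf Main Theorem}: \textit{Let $g\leq g'$ be two different Riemannian metrics on a closed manifold $M^{n+1}$, $(n+1)\geq 3$. Then there exists a connected hypersurface $\Sigma$ that is minimal for $g$ or for $g'$ and satisfies
$$
\Sigma\cap \spt(g'-g)\neq \emptyset .
$$
Moreover, there are positive constants $C$ and $r_0$, depending only on $(M,g)$, with the following property. If $g'\geq (1+t)g$ on a $g$-ball of radius $r$, where $0<t\leq 1$ and $0<r\leq r_0$, then we can take
\begin{equation}\label{bounds}
\vol(\Sigma)\leq \frac{C}{r\,t^{1/n}},\qquad \ind(\Sigma)\leq \Big(\frac{C}{r\,t^{1/n}}\Big)^{n+1}.
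\end{equation}
}

Area and index refer to the metric for which $\Sigma$ is minimal. Applying the theorem to two members of a monotone family gives:

\medskip

{\bf Corollary A}: \textit{Let $g$ be any metric on $M$ and let $h\geq 0$ be a nonzero symmetric $(0,2)$-tensor. All metrics of the form $g+th$, with at most one exception, have a minimal hypersurface that meets $\spt h$.}

\medskip

In particular, if the minimal hypersurfaces of $g$ miss an open set $U$, then \emph{every} increase or decrease of $g$ supported in $U$ creates one that enters $U$.

Since no continuous parameter is needed, we also get density for discrete families of perturbations.

\medskip

{\bf Corollary B}: \textit{Let $g$ be any metric on $M^{n+1}$, $3\leq (n+1)\leq 7$. Let $h_j\geq 0$ be nonzero symmetric $(0,2)$-tensors such that $\sum_j \|h_j\|_{C^k}<\infty$ for all $k$ and every nonempty open set contains some $\spt h_j$. Let $\xi_j\in[0,1]$ be independent, identically distributed, nonconstant random variables. Then almost surely the minimal hypersurfaces of $g+\sum_j \xi_jh_j$ have dense union.}

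\medskip

For example, one may toss a coin to decide whether to add each $h_j$. The resulting metrics form a compact set, about which a theorem on generic metrics says nothing.

The argument of \cite{imn} was modeled on Irie's $C^\infty$ closing lemma for Reeb flows \cite{irie}. That lemma also produces a periodic orbit for an unspecified parameter, and it admits the same strengthening.

\medskip

{\bf Theorem C}: \textit{Let $\lambda$ be a contact form on a closed three-manifold $Y$, and let $f\geq 1$ be a smooth function with $f\not\equiv 1$. Then $\lambda$ or $f\lambda$ has a periodic Reeb orbit that meets $\spt(f-1)$. In particular, if $g\leq g'$ are different metrics on a closed surface, then one of them has a closed geodesic that meets $\spt(g'-g)$.}

\medskip

{\bf Remark:} For Reeb flows the exception does occur, because an irrational ellipsoid has only two periodic orbits. For minimal hypersurfaces, excluding the exception in Corollary A is equivalent to proving density for all metrics. We do not settle that question, and we prove nothing about equidistribution.

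\medskip

The generic theory has been extended to higher dimensions \cite{li}, to noncompact manifolds \cite{song-dichotomy}, to geodesic nets \cite{ls} and to anisotropic integrands \cite{dh}; see \cite{irie-survey} for closing lemmas in dynamics. The closest earlier result we know is that of \c{C}ineli and Seyfaddini \cite{cs}. For a class of Hamiltonian diffeomorphisms that includes pseudo-rotations, they prove a closing lemma which needs no one-parameter family.

Like \cite{imn} and \cite{mns}, we use the volume spectrum $\{\omega_p(M,g)\}$. By the Weyl law \cite{lmn}, $\omega_p(M,g)<\omega_p(M,g')$ for some $p$. To obtain (\ref{bounds}) we use instead a Lusternik--Schnirelmann argument that comes from Song \cite{song-dichotomy} (see also \cite{ls}).

The key idea is to compare $g$ and $g'$ directly. If two functions $G_0\leq G_1$ agree near all their critical points, then their sublevel sets are built from the same cells. Their min-max values are therefore equal, no matter what critical points the intermediate functions have. The Floer-theoretic form of this principle, that a monotone continuation map between complexes with the same generators is triangular, is well known. We use it in that form for Theorem C.

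For the area functional we do Morse theory with the Allen--Cahn energy. The difficulty is that the energies of $g$ and $g'$ do not agree near their critical points, since a solution has a tail in $\spt(g'-g)$ even when its interface is far away. The error is small, but there is no control on the gaps between critical values. To overcome this we treat the parameter $\tau$ of $g+\tau(g'-g)$ as one more variable, and we add a potential in $\tau$ with a small negative slope. The slope is large enough to dominate the tails. It is also so small that critical points with intermediate $\tau$ converge to hypersurfaces that are minimal for $g'$. This produces two functionals that agree exactly where they need to.

\section{Preliminaries}

In this section and the next, $M$ is a closed manifold of dimension $(n+1)\geq 3$. Homology and cohomology have coefficients in $\Z_2$.

Let $\mathcal Z_n(M;\Z_2)$ be the space of modulo two boundaries $T=\partial U$, with the flat topology, and let ${\bf M}_g$ denote the mass. The chain $U$ is determined by $T$ up to taking the complement. The resulting double cover of $\mathcal Z_n(M;\Z_2)$ is classified by the generator $\bar\lambda$ of $H^1(\mathcal Z_n(M;\Z_2))$ (see \cite{mn-topology}). A continuous map $\Phi:X\to\mathcal Z_n(M;\Z_2)$, defined on a finite simplicial complex, is a {\em $p$-sweepout} if $\Phi^*\bar\lambda^p\neq 0$. We write $\mathcal P_p$ for the set of $p$-sweepouts with no concentration of mass \cite{mn-infinitely}.

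\medskip

{\bf Definition:} The {\em $p$-width} of $(M,g)$ is
$$
\omega_p(g)=\inf_{\Phi\in\mathcal P_p}\ \sup_{x}\ {\bf M}_g(\Phi(x)),\qquad \omega_0(g)=0 .
$$

The widths are monotone in the metric. By Gromov \cite{gromov} and Guth \cite{guth} (see Theorem 5.1 of \cite{mn-infinitely}), there is $C_0=C_0(M,g)$ such that
\begin{equation}\label{sublinear}
\omega_p(g)\leq C_0\,p^{\frac1{n+1}}\quad\text{for all } p.
\end{equation}

The first lemma shows that enlarging the metric increases some width of controlled order.

\begin{lemme}\label{gap}
There are positive constants $C$ and $r_0$, depending only on $(M,g)$, with the following property. Suppose $g'\geq g$ on $M$ and $g'\geq (1+t)g$ on a $g$-ball $B$ of radius $r$, where $0<t\leq 1$ and $0<r\leq r_0$. Then $\omega_p(g)<\omega_p(g')$ for some $p\leq C\,(r\,t^{1/n})^{-(n+1)}$.
\end{lemme}

\begin{proof}
By the relative isoperimetric inequality, there are $c,r_0>0$ such that $\partial U$ has $g$-mass at least $cr^n$ in $B$ whenever $r\leq r_0$ and both $U$ and its complement fill at least a quarter of $B$. We claim that
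\begin{equation}\label{ls}
\omega_p(g')\geq \omega_{p-1}(g)+c\,t\,r^n\quad\text{for all } p\geq 1 .
\end{equation}

Let $\Phi:X\to\mathcal Z_n(M;\Z_2)$ belong to $\mathcal P_p$. Writing $\Phi(x)=\partial U_x$, define the continuous function
$$
m(x)=\min\{\vol_g(B\cap U_x),\vol_g(B\setminus U_x)\}/\vol_g(B).
$$
Let $X_1$ be the union of the closed simplices that meet $\{m=1/2\}$, and let $X_2$ be the union of the others. After subdividing $X$, we have $m\geq 1/4$ on $X_1$. On $X_2$ we can choose $U_x$ continuously, as the side that fills less than half of $B$. Thus $\Phi^*\bar\lambda$ vanishes on $X_2$.

Since $\Phi^*\bar\lambda^p\neq0$ on $X_1\cup X_2$, the class $\Phi^*\bar\lambda^{p-1}$ does not vanish on $X_1$. So $X_1$ is nonempty, and $\Phi|_{X_1}\in\mathcal P_{p-1}$ if $p\geq 2$. Because $(1+t)^{n/2}\geq 1+t$, every $x\in X_1$ satisfies
$$
{\bf M}_{g'}(\Phi(x))\geq {\bf M}_g(\Phi(x))+c\,t\,r^n .
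$$
This proves (\ref{ls}).

If $\omega_p(g)=\omega_p(g')$ for all $p\leq q$, then (\ref{ls}) and (\ref{sublinear}) give $q\,c\,t\,r^n\leq C_0\,q^{1/(n+1)}$. Hence $q\leq (C_0/(c\,t\,r^n))^{(n+1)/n}$, and the lemma follows.
\end{proof}

We now recall what we need about the Allen--Cahn equation. Fix a smooth even function $W$ that equals $(1-s^2)^2/4$ on $[-2,2]$, with $W''$ positive on $[1,\infty)$ and constant for large $s$. Set $\sigma=\int_{-1}^1\sqrt{W/2}$. For $u\in H^1(M)$, $K\subset M$ and $\e>0$, define
$$
E_\e(u,g;K)=\frac1{2\sigma}\int_K\Big(\frac\e2|\nabla u|^2_g+\frac{W(u)}\e\Big)dv_g,\qquad E_\e(u,g)=E_\e(u,g;M).
$$
The critical points of $E_\e(\cdot,g)$ are the solutions of $\e^2\Delta_g u=W'(u)$. They are smooth and satisfy $|u|\leq 1$.

If $A\subset H^1(M)\setminus\{0\}$ is symmetric, we denote by $w\in H^1(A/\pm)$ the \v{C}ech class of the double cover $A\to A/\pm$. Gaspar and Guaraco \cite{gg} defined
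$$
c_\e(p,g)=\inf\Big\{\sup_{u\in A}E_\e(u,g): A \text{ compact and symmetric},\ w^p\neq 0\Big\}.
$$
By their work and that of Dey (\cite{dey}, Theorems 1.1 and 1.2),
\begin{equation}\label{dey}
\lim_{\e\to0}c_\e(p,g)=\omega_p(g).
\end{equation}

The next statement combines results of Hutchinson--Tonegawa \cite{hutchinson-tonegawa}, Tonegawa--Wickramasekera \cite{tw}, Wickramasekera \cite{wickramasekera}, Guaraco \cite{guaraco} and Gaspar \cite{gaspar}.

\medskip

{\bf Convergence Theorem}: \textit{Let $g_k\to g_\infty$ smoothly and $\e_k\to0$. Let $u_k$ be critical points of $E_{\e_k}(\cdot,g_k)$ with bounded energy and Morse index at most $p$. After passing to a subsequence, there is a $g_\infty$-stationary integral varifold $V$, possibly zero, such that:
\begin{itemize}
\item[(i)] $\spt V$ is empty or is a minimal hypersurface of index at most $p$;
\item[(ii)] $|u_k|\to 1$ locally uniformly on $M\setminus\spt V$;
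\item[(iii)] $\frac{\e_k}2|\nabla u_k|^2-\frac{1}{\e_k}W(u_k)\to 0$ in $L^1(M)$, and
$$
\frac1{2\sigma}\int_M F(x,\nabla u_k^\perp)\,\e_k|\nabla u_k|^2\,dv_{g_k}\to\int F\,dV
$$
for every continuous function $F$ on the Grassmannian $G_n(M)$.
\end{itemize}
In particular, $\|V\|(M)=\lim_k E_{\e_k}(u_k,g_k)$.}

\medskip

The references state these results for a fixed metric. Their proofs are local, and they use the metrics only through uniform bounds on their derivatives and through their limit. They apply without change to a smoothly convergent sequence.

The second lemma bounds the tail of a solution.

\begin{lemme}\label{tail}
In the situation of the Convergence Theorem, let $K$ be a compact set disjoint from $\spt V$. Then $E_{\e_k}(u_k,g_k;K)=O(\e_k^2)$.
\end{lemme}

\begin{proof}
Choose an open set $U\supset K$ whose closure misses $\spt V$, and $\zeta\in C_c^\infty(U)$ with $\zeta=1$ on $K$. By (ii), $|u_k|\geq 3/4$ on $U$ for large $k$. We drop the subscript $k$. On $U$ the function $v=1-|u|$ is smooth and nonnegative, and
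$$
\e^2\Delta v=|u|(1+|u|)\,v\geq v,\qquad v^2/4\leq W(u)\leq v^2 .
$$
We multiply the first inequality by $\zeta^2v$, integrate by parts and use Young's inequality. This gives
$$
\int\zeta^2\Big(\frac{\e^2}2|\nabla v|^2+v^2\Big)\leq 2\e^2\int v^2|\nabla\zeta|^2\leq C\e^2\int_M W(u)\leq C\e^3 .
$$
The left-hand side is at least $2\sigma\e\,E_\e(u,g;K)$.
\end{proof}

The last lemma is the comparison principle. The index of a critical point, degenerate or not, is the number of negative eigenvalues of its Hessian.

\begin{lemme}\label{comparison}
Let $G_0\leq G_1$ be smooth functions on a finite-dimensional manifold $X$ without boundary, with $\{G_0\leq a\}$ compact. Suppose that $G_0=G_1$ on an open set $N$, and that some class $\alpha\in H^p(X)$ is nonzero on $\{G_0<a\}$ and zero on $\{G_1<a\}$. Then, for $i=0$ or $i=1$, the function $G_i$ has a critical point $x\notin N$ with $G_i(x)\leq a$ and index at most $p$.
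\end{lemme}

\begin{proof}
We start with a statement about Morse functions. Write $X_i^c=\{G_i\leq c\}$, so that $X_1^c\subset X_0^c$.

\medskip

{\it Claim: Suppose that $G_0\leq G_1$ are Morse functions that agree on $N$, and that $b$ is a regular value of both, with $X_0^b$ compact. If $N$ contains every critical point of either function with value at most $b$ and index at most $p$, then $H_p(X_1^b)\to H_p(X_0^b)$ is surjective.}

\medskip

Call a common regular value $c\leq b$ {\em good} if $H_j(X_1^c)\to H_j(X_0^c)$ is bijective for $j<p$ and surjective for $j=p$. Sufficiently negative values are good, since both sets are empty. Goodness does not change along an interval of common regular values, and there are finitely many critical values below $b$. So it is enough to cross one level $c$ that is critical for $G_0$ or $G_1$.

For small $\delta>0$, a basis of $H_j(X_i^{c+\delta},X_i^{c-\delta})$ is given by the descending discs of the critical points of $G_i$ with value $c$ and index $j$. If $j\leq p$, these points lie in $N$, and so they are the same for $i=0$ and $i=1$. We use the same Morse charts, contained in $N$, for both functions. For small $\delta$ the discs are then the same too. Therefore the inclusion of pairs induces isomorphisms
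\begin{equation}\label{cells}
H_j(X_1^{c+\delta},X_1^{c-\delta})\to H_j(X_0^{c+\delta},X_0^{c-\delta}),\qquad j\leq p .
\end{equation}

Assume that $c-\delta$ is good, and apply the five lemma to the exact sequences of the two pairs. Surjectivity at level $c+\delta$ in degree $j\leq p$ follows from (\ref{cells}) in degree $j$, together with surjectivity in degree $j$ and injectivity in degree $j-1$ at level $c-\delta$. Injectivity in degree $j<p$ follows from (\ref{cells}) in degrees $j$ and $j+1$, together with injectivity in degree $j$ at level $c-\delta$. Hence $c+\delta$ is good, and the Claim is proved.

We now prove the lemma. There is a $p$-cycle $z$ in $\{G_0<a\}$ with $\alpha(z)\neq 0$. It lies in $\{G_0<a-3\eta\}$ for some $\eta>0$. Choose smooth functions $\psi_k$ with $|\psi_k|<\eta$, tending to zero in $C^2_{\rm loc}$, such that $G_0+\psi_k$ and $G_1+\psi_k$ are both Morse. These two functions still agree on $N$. Let $b_k\in(a-2\eta,a-\eta)$ be a regular value of both.

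The set $\{G_0+\psi_k\leq b_k\}$ contains $z$ and is contained in the compact set $\{G_0\leq a\}$. The set $\{G_1+\psi_k\leq b_k\}$ is contained in $\{G_1<a\}$, where $\alpha$ vanishes, so it contains no cycle homologous to $z$. By the Claim, some $G_i+\psi_k$ has a critical point $x_k\notin N$ with value at most $b_k$ and index at most $p$. Along a subsequence, $i$ is constant and $x_k$ converges. The limit has the required properties, because $N$ is open and the index is lower semicontinuous.
\end{proof}

\section{Proof of the Main Theorem}

Let $g\leq g'$ be different metrics on $M$, and set
$$
h=g'-g,\qquad S=\spt h,\qquad g_\tau=g+\tau h\quad(0\leq\tau\leq 1).
$$
The Main Theorem is a consequence of the following property.

\medskip

({\bf P}): If $\omega_p(g)<\omega_p(g')$, then there is a connected hypersurface $\Sigma$, minimal for $g$ or for $g'$, such that
$$
\Sigma\cap S\neq\emptyset,\qquad \vol(\Sigma)\leq\omega_p(g),\qquad \ind(\Sigma)\leq p .
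$$

\medskip

Indeed, $\vol_{g'}(M)>\vol_g(M)$. The Weyl law \cite{lmn} states that $p^{-1/(n+1)}\omega_p(g)$ converges to $a(n)\vol_g(M)^{n/(n+1)}$, with $a(n)>0$. Thus $\omega_p(g)<\omega_p(g')$ for large $p$, and ({\bf P}) gives the first assertion. For the second, we take $p$ from Lemma \ref{gap}. Then ({\bf P}) and (\ref{sublinear}) give (\ref{bounds}).

\medskip

{\it Proof of Property} ({\bf P}): For $\e>0$ we abbreviate $E(u,\tau)=E_\e(u,g_\tau)$. We have
\begin{equation}\label{derivative}
\partial_\tau E(u,\tau)=\frac1{4\sigma}\int_M\Big[(\Tr h)\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e\Big)-\e\,h(\nabla u,\nabla u)\Big]dv,
\end{equation}
where everything on the right is computed with $g_\tau$. So there is a constant $C_1$, independent of $\e$, $u$ and $\tau$, such that
\begin{equation}\label{local}
|\partial_\tau E(u,\tau)|\leq C_1\,E_\e(u,g_\tau;S).
\end{equation}
In particular,
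\begin{equation}\label{gronwall}
E(u,\tau)\leq e^{C_1|\tau-\tau'|}E(u,\tau').
\end{equation}

Define
$$
a=a_\e=e^{C_1\e}\big(c_\e(p,g)+\e\big)+\e .
$$
By (\ref{dey}), $a_\e\to\omega_p(g)$ and $c_\e(p,g')\to\omega_p(g')>\omega_p(g)$ as $\e\to 0$. Hence every sufficiently small $\e<1/10$ satisfies
\begin{equation}\label{small}
e^{3C_1\e}a<c_\e(p,g')\qquad\text{and}\qquad a<\min_\tau E(0,\tau).
\end{equation}
We fix such an $\e$ in Steps 1 to 3.

\medskip

{\it Step 1: two functionals.} Choose a smooth positive function $P$ on $(0,1)$ that tends to $+\infty$ at both ends and satisfies
$$
P'\leq-\e\ \text{ on }(0,\e],\qquad P(\tau)=\e(1-\tau)\ \text{ on }[\e,1-\e].
$$
Choose a smooth nonincreasing function $Q$ on $(0,1)$ with
$$
Q=a\ \text{ on }(0,1-3\e],\qquad Q=0\ \text{ on }[1-2\e,1).
$$
Set
$$
G_0(u,\tau)=E(u,\tau)+P(\tau),\qquad G_1(u,\tau)=E(u,\tau)+P(\tau)+Q(\tau).
$$
Then $G_0\leq G_1$, with equality on the open set $N=\{\tau>1-2\e\}$.

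Let $H_m\subset C^\infty(M)$ be the span of the first $m$ eigenfunctions of $\Delta_g$, and let $\pi_m:H^1(M)\to H_m$ be the orthogonal projection. The functionals $G_i$ are even in $u$, so they define smooth functions on the manifold
$$
X_m=\big((H_m\setminus\{0\})/\pm\big)\times(0,1).
$$
The set $\{G_0\leq a\}\subset X_m$ is compact. Indeed, on this set $u$ is bounded because $W$ grows quadratically, $u$ stays away from $0$ by (\ref{small}), and $\tau$ stays in a compact interval because $P$ is proper. Let $\alpha=w^p\in H^p(X_m)$.

\medskip

{\it Step 2: for large $m$, the class $\alpha$ is nonzero on $\{G_0<a\}$ and zero on $\{G_1<a\}$.} Take a compact symmetric set $A$ with $w^p\neq0$ and $\sup_AE(\cdot,0)<c_\e(p,g)+\e$. The maps $\pi_m$ converge to the identity uniformly on $A$. For large $m$, the set $\pi_m(A)$ therefore misses $0$ and satisfies the same strict energy bound. By (\ref{gronwall}), the map
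$$
A/\pm\ \to X_m,\qquad [u]\mapsto([\pi_mu],\e),
$$
takes values in $\{G_0<a\}$. It pulls $\alpha$ back to $w^p\neq 0$, which proves the first assertion.

Suppose that $\alpha$ is nonzero on $\{G_1<a\}$. Then it is nonzero on a finite subcomplex of this open set. The projection of that subcomplex to the first factor of $X_m$ has the form $A'/\pm$, where $A'$ is compact and symmetric with $w^p\neq0$. On $\{G_1<a\}$ we have $\tau>1-3\e$, by the choice of $Q$. So (\ref{gronwall}) gives
$$
c_\e(p,g')\leq\sup_{A'}E(\cdot,1)\leq e^{3C_1\e}a,
$$
which contradicts (\ref{small}).

\medskip

{\it Step 3: there are $\tau\in(0,1)$ and a critical point $u$ of $E_\e(\cdot,g_\tau)$ such that:
\begin{itemize}
\item[(a)] $E(u,\tau)\leq a_\e$, and $u$ has Morse index at most $p$;
\item[(b)] $\partial_\tau E(u,\tau)\geq\e$;
\item[(c)] if $\e<\tau<1-3\e$, then $\partial_\tau E(u,\tau)=\e$.
\end{itemize}}

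By Step 2 and Lemma \ref{comparison}, for large $m$ one of the functions $G_i$ has a critical point $([u_m],\tau_m)\in X_m$ with value at most $a$, index at most $p$ and $\tau_m\leq1-2\e$. We pass to a subsequence along which $i$ is constant, $\tau_m\to\tau\in(0,1-2\e]$, and $u_m\to u$ weakly in $H^1$, strongly in $L^2$ and almost everywhere.

For every $v\in H_m$,
\begin{equation}\label{galerkin}
\int_M\big(\e^2\langle\nabla u_m,\nabla v\rangle_{g_{\tau_m}}+W'(u_m)\,v\big)\,dv_{g_{\tau_m}}=0 .
\end{equation}
The function $W'$ is Lipschitz and $\bigcup_mH_m$ is dense in $H^1(M)$, so $u$ is a critical point of $E_\e(\cdot,g_\tau)$. Taking $v=u_m$ in (\ref{galerkin}), and testing the limit equation with $u$, we see that the Dirichlet integrals converge. Thus $u_m\to u$ strongly in $H^1$, and $E(u,\tau)\leq a$.

Suppose that the second variation at $u$ is negative definite on a space of dimension $p+1$. By density we can take this space inside some $H_l$. Since $W''$ is bounded and continuous, the second variation of $E(\cdot,\tau_m)$ at $u_m$ is negative definite on the same space for large $m$. This contradicts the index bound for $G_i$, and (a) follows.

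Finally, strong convergence and (\ref{derivative}) allow us to pass to the limit in the equation $\partial_\tau G_i(u_m,\tau_m)=0$. We get
$$
\partial_\tau E(u,\tau)=-P'(\tau)-i\,Q'(\tau).
$$
On $(0,1-2\e]$ we have $P'\leq-\e$ and $Q'\leq 0$, with equality in both on $(\e,1-3\e)$. This gives (b) and (c).

\medskip

{\it Step 4: the limit $\e\to0$.} Take $\e_k\to0$ and let $(u_k,\tau_k)$ be given by Step 3. We may assume that $\tau_k\to\tau\in[0,1]$. By (a), the Convergence Theorem applies. It gives a $g_\tau$-stationary integral varifold $V$ with $\|V\|(M)\leq\omega_p(g)$.

If $\spt V$ were disjoint from $S$, then (b), (\ref{local}) and Lemma \ref{tail} would give
$$
\e_k\leq\partial_\tau E(u_k,\tau_k)\leq C_1E_{\e_k}(u_k,g_{\tau_k};S)=O(\e_k^2),
$$
which is impossible. So some connected component $\Sigma$ of $\spt V$ meets $S$. It is minimal for $g_\tau$, with area at most $\omega_p(g)$ and index at most $p$. If $\tau=0$ or $\tau=1$, we are done.

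Suppose that $0<\tau<1$. By (c), $\partial_\tau E(u_k,\tau_k)=\e_k$ for large $k$. By (\ref{derivative}) and part (iii) of the Convergence Theorem,
$$
0=\lim_{k\to\infty}\partial_\tau E(u_k,\tau_k)=\frac12\int\big(\Tr h-h(\nu,\nu)\big)\,dV=\frac12\int \Tr_\pi(h)\,dV(x,\pi),
$$
where $\nu$ is a $g_\tau$-unit normal to the plane $\pi$. Since $h\geq0$, the tensor $h$ vanishes on the tangent planes of $\Sigma$. Thus $g'$ and $g_\tau$ induce the same metric on $\Sigma$.

Let $F_s$ be the flow of any smooth vector field on $M$. Since $g'\geq g_\tau$, the smooth function
$$
s\mapsto \vol_{g'}(F_s(\Sigma))-\vol_{g_\tau}(F_s(\Sigma))
$$
is nonnegative, and it vanishes at $s=0$. The same holds if areas are counted with the multiplicity of $V$. Hence the first variations for $g'$ and $g_\tau$ are equal, and the second variation for $g'$ is at least that for $g_\tau$. It follows that $\Sigma$ is minimal for $g'$, with the same area and with index at most $p$. This proves Property ({\bf P}) and the Main Theorem. \qed

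\medskip

{\it Proof of Corollary B}: It is enough to show that a fixed closed ball $K$ is almost surely met by a minimal hypersurface, since countably many balls suffice for density. Let $\mathcal B$ be the set of metrics with no minimal hypersurface meeting $K$. This is a Borel set. Indeed, by Sharp's Compactness Theorem \cite{sharp}, the metrics that have such a hypersurface with area and index at most $k$ form a closed set.

We use Sperner's theorem, as is done for Bernoulli potentials in \cite{bk}. For each $j$, take two independent copies of $\xi_j$ and call their values $a_j\leq b_j$. Choosing between $a_j$ and $b_j$ with an independent fair coin reproduces the law of $\xi_j$. The ball $K$ contains infinitely many disjoint open sets, and hence $\spt h_j\subset K$ for infinitely many $j$. Almost surely, $a_j<b_j$ for infinitely many of these $j$.

Condition on all the pairs $(a_j,b_j)$, choose a set $J$ of $N$ such indices, and condition also on the coins outside $J$. Each of the remaining $2^N$ equally likely outcomes is described by the set $I\subset J$ of indices for which $b_j$ is chosen. Call the corresponding metric $g_I$. If $I\subsetneq I'$, then $g_I\leq g_{I'}$ are different metrics with $\spt(g_{I'}-g_I)\subset K$. By the Main Theorem they do not both belong to $\mathcal B$.

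So $\{I:g_I\in\mathcal B\}$ is an antichain. By Sperner's theorem, the probability of $\mathcal B$ is at most $2^{-N}\binom N{\lfloor N/2\rfloor}$, which tends to zero as $N\to\infty$. \qed

\section{Proof of Theorem C}

We recall some facts about embedded contact homology, with $\Z_2$ coefficients. An {\em orbit set} $\Theta$ of a nondegenerate contact form $\lambda$ is a finite set of simple periodic Reeb orbits with positive multiplicities. Its action is $\mathcal A(\Theta)=\int_\Theta\lambda$. It is a {\em generator} if its hyperbolic orbits have multiplicity one. The generators of action less than $\ell$ span a finite-dimensional complex $ECC^\ell(\lambda)$. The homology $ECH^\ell(\lambda)$ of this complex maps to a group $ECH(Y,\xi)$ that depends only on $\xi=\ker\lambda$. For $0\neq\sigma\in ECH(Y,\xi)$, let $c_\sigma(\lambda)$ be the infimum of the $\ell$ for which $\sigma$ lies in the image. We use three results.

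\medskip

(E1) (\cite{hutchings}, \cite{irie}) The function $c_\sigma$ extends to all forms $u\lambda$ with $u>0$. It is monotone and $C^0$-continuous in $u$.

\medskip

(E2) (Cristofaro-Gardiner, Hutchings, Ramos \cite{chr}) There are classes $\sigma_k$ and integers $I_k\to\infty$ such that
$$
c_{\sigma_k}(u\lambda)^2/I_k\to\int_Yu^2\,\lambda\wedge d\lambda\qquad\text{for every }u>0 .
$$

(E3) (Hutchings, Taubes \cite{hutchings-taubes}, Theorem 1.9) Consider an exact symplectic cobordism between nondegenerate forms $\lambda_+$ and $\lambda_-$. Let $J$ be a compatible almost complex structure on its completion that is admissible and generic on the two ends. Then there is a chain map $\hat\Phi:ECC^\ell(\lambda_+)\to ECC^\ell(\lambda_-)$ with the following properties.
\begin{itemize}
\item If there is no broken $J$-holomorphic curve from $\Theta^+$ to $\Theta^-$, then $\langle\hat\Phi\Theta^+,\Theta^-\rangle=0$.
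\item If the only such curve is a union of covers of product cylinders, then $\langle\hat\Phi\Theta^+,\Theta^-\rangle=1$.
\item If the cobordism is the region between two graphs in the symplectization of $\xi$, then the map induced on homology commutes with the maps to $ECH(Y,\xi)$.
\end{itemize}
Here a {\em product cylinder} is $\R\times\gamma$, where $\gamma$ is a periodic orbit in an open set $Z$ over which the Liouville form is $e^s\lambda$, the restriction of $J$ to $\ker\lambda$ is independent of $s$, and $J\partial_s$ is a positive function of $s$ times the Reeb field of $\lambda$.

\medskip

The next lemma plays the role of Lemma \ref{comparison}. We write $S=\spt(f-1)$.

\begin{lemme}\label{ech}
Let $f\geq1$. Suppose that $\lambda$ and $f\lambda$ are nondegenerate, and that neither has an orbit of period at most $L$ meeting $S$. If $c_\sigma(f\lambda)<L$, then $c_\sigma(\lambda)=c_\sigma(f\lambda)$.
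\end{lemme}

\begin{proof}
Otherwise, by (E1), we can choose $\ell$ with $c_\sigma(\lambda)<\ell<c_\sigma(f\lambda)$, and $\delta>0$, such that no orbit set of $\lambda$ has action in $[e^{-\delta}\ell,\ell]$. Put $\lambda_-=\lambda$ and $\lambda_+=e^\delta f\lambda$. The complexes $ECC^\ell(\lambda_\pm)$ then have the same generators, and all of them lie in $Y\setminus S$.

Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ near $(-\infty,0]$ and $\chi=1$ near $[\delta,\infty)$. Let $\lambda_s=f^{\chi(s)}\lambda$, with Reeb field $R_s$. On $\R\times Y$ we have
\begin{align*}
\Omega:=d(\lambda_s)&=(\chi'\log f)\,ds\wedge\lambda_s+d_Y\lambda_s,\\
d(e^s\lambda_s)&=e^s\,(ds\wedge\lambda_s+\Omega).
\end{align*}
Since $\chi'\log f\geq0$, the pair $([0,\delta]\times Y,e^s\lambda_s)$ is an exact symplectic cobordism from $\lambda_+$ to $\lambda_-$, with completion $\R\times Y$.

Define $J$ by $J\partial_s=e^{-\delta\chi(s)}R_s$ and by a complex structure on $\xi$ that is independent of $s$, compatible with $d\lambda$, and generic for both $\lambda_+$ and $\lambda_-$. Then (E3) applies, and $\R\times\gamma$ is a product cylinder for every periodic orbit $\gamma\subset Y\setminus S$. Both summands of $\Omega$ are nonnegative on $J$-complex lines. The second vanishes only on the line spanned by $\partial_s$ and $R_s$.

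Consider a broken $J$-holomorphic curve between generators $\Theta^+$ and $\Theta^-$. We integrate $\Omega$ over its cobordism level, $d(f\lambda)$ over its upper levels and $d\lambda$ over its lower levels. Each integral is nonnegative. By Stokes' theorem, and because $f=1$ on $\Theta^+$, their sum is $\mathcal A(\Theta^+)-\mathcal A(\Theta^-)$, where both actions are computed with $\lambda$. Hence $\mathcal A(\Theta^+)\geq\mathcal A(\Theta^-)$.

Suppose that equality holds. Then there are no upper or lower levels, since they would be $\R$-invariant. The cobordism level is everywhere tangent to the span of $\partial_s$ and $R_s$. By exactness each of its components has a positive end, at a cover of some orbit $\gamma\subset Y\setminus S$. The projection of this end to $Y$ lies in a single Reeb trajectory and contains loops converging to that cover of $\gamma$. So the trajectory is $\gamma$, and by unique continuation the component covers $\R\times\gamma$. Thus $\Theta^+=\Theta^-$, and the curve is a union of covers of product cylinders.

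It now follows from (E3) that
$$
\hat\Phi(\Theta)=\Theta+(\text{generators of strictly smaller action})
$$
for every generator $\Theta$. Therefore $\hat\Phi$ is an isomorphism of complexes. The class $\sigma$ lies in the image of $ECH^\ell(\lambda_-)$, so it lies in the image of $ECH^\ell(\lambda_+)$. This gives $c_\sigma(f\lambda)\leq c_\sigma(\lambda_+)\leq\ell$, a contradiction.
\end{proof}

To prove Theorem C, suppose that neither $\lambda$ nor $f\lambda$ has a periodic orbit meeting $S$. Nondegeneracy is a residual condition, so there are functions $u_j\to1$ in $C^\infty$ such that $u_j\lambda$ and $fu_j\lambda$ are both nondegenerate. Fix $\sigma$ and $L>c_\sigma(f\lambda)$. For large $j$, neither of these forms has an orbit of period at most $L$ meeting $S$. Otherwise, since $S$ is compact, a subsequence of such orbits would converge to a periodic orbit of $\lambda$ or $f\lambda$ meeting $S$.

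Lemma \ref{ech} and (E1) now give $c_\sigma(\lambda)=c_\sigma(f\lambda)$ for every $\sigma$. By (E2),
$$
\int_Y f^2\,\lambda\wedge d\lambda=\int_Y\lambda\wedge d\lambda ,
$$
which is impossible because $f\geq 1$ and $f\not\equiv1$.

Finally, let $g\leq g'$ be different metrics on a closed surface. Let $Y$ be the unit cotangent bundle of $g$, with its Liouville form $\lambda$. Under radial projection, the Liouville form of $g'$ becomes $f\lambda$, where $f(\theta)=|\theta|_{g'}^{-1}\geq1$. The function $f-1$ is not identically zero, and its support lies over $\spt(g'-g)$. The periodic Reeb orbits of $\lambda$ and $f\lambda$ project to closed geodesics of $g$ and $g'$, so the last assertion of Theorem C follows. \qed

\end{document}
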